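# Design-based inference for stepped wedge cluster randomized experiments under arbitrary interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Design-based theory for stepped wedge cluster randomized experiments (SW-CREs) assumes that clusters do not affect one another. We show that the staggered rollout can take the place of this assumption. We let each cluster's outcome be an arbitrary bounded function of the set of clusters currently treated. Our target is the average direct effect under the realized rollout, which reduces to the usual estimand when there is no interference. With $I$ clusters, $J$ rollout periods, equal steps and outcomes in $[-1,1]$, the worst-case mean squared error of the ordinary difference in means is $\{1+o(1)\}\max(1/J,4/I)$ as $J\to\infty$. No design and no estimator can improve on $\{1+o(1)\}/J$, and no estimator is uniformly consistent in a parallel-arm design. A stepped wedge with at least four clusters per step is therefore asymptotically minimax among all experiments of the same duration, including those that re-randomize in every period. We establish a central limit theorem, a Wald interval of asymptotically minimal worst-case length, and a finite-sample interval. None of these uses a network or an exposure mapping. We also obtain the minimax rate under carryover.

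## 1 Introduction

In a stepped wedge cluster randomized experiment (SW-CRE), clusters move from control to treatment in a random order and never move back (Hussey and Hughes, 2007). The design is usually defended on logistical or ethical grounds. Chen and Li (2025) gave it a finite population foundation. They defined weighted average treatment effects over the rollout and proved that four analysis of covariance (ANCOVA) estimators are consistent and asymptotically normal without a correct outcome model. Their theory, like that of Athey and Imbens (2022) for staggered adoption, starts from the assumption that no cluster's treatment affects another cluster.

This assumption is difficult to defend in the settings where SW-CREs are used. Infections cross jurisdictions, staff move between wards, and the channels are rarely known. Existing theory suggests that some restriction is unavoidable. Under arbitrary interference, the effect of treating everyone cannot be estimated (Basse and Airoldi, 2018). The standard consistency results for direct effects require that each unit be interference dependent with a vanishing fraction of the others, on average (Sävje, Aronow and Hudgens, 2021). Han, Bojinov and Basse (2021) removed all restrictions on interference in long panel experiments without carryover, by drawing the assignment independently in every period. A stepped wedge seems to offer nothing comparable, because each cluster is randomized once and consecutive assignments are nearly identical.

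In this article, we show that a stepped wedge nevertheless has the robustness of independent re-randomization. For every pattern of contemporaneous interference, the errors of the period-specific differences in means accumulate as if they were independent, up to a term of order $1/I$ (Theorem 1). We determine the exact first-order worst-case risk and show that, with four or more clusters per step, no design or estimator does better (Theorem 2). With a bounded number of clusters per step, the usual root-$I$ rate survives arbitrary interference. We then construct confidence intervals (Theorems 3 and 4) and allow outcomes to depend on past assignments (Theorem 5). The rate also holds for the four ANCOVA estimators.

Our work belongs to the design-based literature on interference. The estimand is the counterpart, for designs with fixed arm sizes, of the assignment-conditional effect of Sävje, Aronow and Hudgens (2021). Rosenbaum (2007) and Choi (2021) also allow unrestricted interference. They infer how effects relative to a fixed uniformity trial differ between the arms, rather than the effect of a unit's own treatment. Cortez, Eichhorn and Yu (2022) and Boyarsky, Namkoong and Pouget-Abadie (2023) use rollouts to estimate total effects under structural models. Kandiros, Harshaw and Sävje (2026) study minimax rates on a known network, and Loomba and Eckles (2026) use Fourier expansions of potential outcomes.

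Our proofs adapt several established tools: the spectral decomposition of the Johnson scheme (Delsarte, 1973), the variance bound of Kipnis and Varadhan (1986), and forward and backward martingales (Lyons and Zheng, 1988). Aden-Ali et al. (2023) used forward and backward martingales along nested samples to control leave-one-out errors, which is the closest antecedent of Theorem 4. Conditioning a Markov chain on both its past and its future, as we do for Theorem 3, appears in Peligrad (2020).

Section 2 sets out the assumptions and estimands. Section 3 gives the main results on point and interval estimation. Section 4 covers carryover and independent adoption times, and Section 5 concludes. All proofs are in the appendices.

## 2 Notation and Estimands

### 2.1 Assumptions for stepped wedge designs with interference

Consider $I$ clusters and rollout periods $j=1,\ldots,J$. The number treated in period $j$ is fixed at $I_j$, where $0=I_0<I_1<\cdots<I_J<I_{J+1}=I$. Let $A_i\in\{1,\ldots,J+1\}$ be the adoption time of cluster $i$, and let $S_j=\{i:A_i\le j\}$ be the treated set. We call the design *balanced* if $m$ clusters cross over at every step, so that $I_j=jm$ and $I=(J+1)m$.

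**Assumption 1 (Stepped wedge randomization).** The vector $\mathbf A=(A_1,\ldots,A_I)$ is uniform over all schedules with $|S_j|=I_j$ for every $j$.

Let $\overline Y_{ij}(\mathbf a)$ be the weighted mean outcome of cluster $i$ in period $j$ under schedule $\mathbf a$. Let $w_{ij}>0$ be its fixed total weight, such as one or the cluster-period size. As in Su and Ding (2021), we work with the scaled outcome
$$Y_{ij}(\mathbf a)=\widetilde w_{ij}\overline Y_{ij}(\mathbf a),\qquad \widetilde w_{ij}=w_{ij}\Big/\Big(I^{-1}\sum_l w_{lj}\Big).$$
Potential outcomes are fixed numbers. We write $Y_{ij}=Y_{ij}(\mathbf A)$ for the observed value.

**Assumption 2 (No anticipation or carryover).** $Y_{ij}(\mathbf a)$ depends on $\mathbf a$ only through the set $S$ of clusters treated in period $j$. We write it as $Y_{ij}(S)$.

**Assumption 3 (Bounded outcomes).** $|Y_{ij}(\mathbf a)|\le B$ for all $i$, $j$ and $\mathbf a$.

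Assumption 2 is the treatment duration irrelevance of Chen and Li (2025) with their no-interference assumption removed. It is relaxed in Section 4. The functions $S\mapsto Y_{ij}(S)$ are otherwise unrestricted. They need not be local, monotone or stable over time, and one cluster's assignment may change every outcome. We write $\mathcal Y_B$ for the class of all populations satisfying Assumptions 2 and 3.

### 2.2 Causal estimands

Because arm sizes are fixed, one cluster can change arms only if another moves the opposite way. Let $\mathbf A^{ik}$ be the schedule in which clusters $i$ and $k$ exchange adoption times. Write $\operatorname{avg}_{i,k}$ for the mean over $i\in S_j$ and $k\notin S_j$. The direct effects on the treated and on the untreated clusters are
$$\tau_j^{T}=\operatorname{avg}_{i,k}\{Y_{ij}(\mathbf A)-Y_{ij}(\mathbf A^{ik})\},\qquad 
\tau_j^{U}=\operatorname{avg}_{i,k}\{Y_{kj}(\mathbf A^{ik})-Y_{kj}(\mathbf A)\}.$$
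The first asks how a treated cluster's outcome would have differed had its place gone to an untreated cluster, with all other assignments unchanged. For fixed $\lambda_j\in[0,1]$ and period weights $\varpi_j\ge0$ summing to one, our estimand is
$$\tau=\sum_{j=1}^J\varpi_j\tau_j,\qquad \tau_j=\lambda_j\tau_j^{T}+(1-\lambda_j)\tau_j^{U}.\tag{1}$$

Taking $\lambda_j=I_j/I$ averages over all clusters. Without interference, $\tau_j$ then equals $I^{-1}\sum_i\{Y_{ij}(1)-Y_{ij}(0)\}$, where the argument is the cluster's own treatment. Suitable weights make (1) the individual-, period- or cell-average effect of Chen and Li (2025).

**Remark 1.** Under interference, $\tau$ depends on the realized rollout. Its expectation is the direct effect of Hudgens and Halloran (2008), averaged over periods, and this cannot in general be estimated from one SW-CRE. To see why, take a balanced design with $\varpi_j=1/J$ and
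$$Y_{ij}(S)=b\,\mathbb I\{i\in S,\ 1\notin S,\ j>J/2\},\qquad b=\pm B.$$
Then $E\tau\to b/8$ as $J\to\infty$, but with probability at least one half every observed outcome is zero.

**Remark 2.** Spillover effects are covered as well. Replace $Y_{ij}$ by any prespecified weighted average of the outcomes of cluster $i$'s neighbors. Then (1) measures the effect of a cluster's treatment on those neighbors. Assumptions 2 and 3 still hold, whether or not the chosen neighbors are the only clusters affected.

## 3 Point and variance estimation under arbitrary interference

### 3.1 Estimators

We study the ordinary difference in means,
$$\widehat\tau=\sum_{j=1}^J\varpi_j\widehat\tau_j,\qquad \widehat\tau_j=\operatorname{avg}_{i,k}(Y_{ij}-Y_{kj}).$$
Its error in period $j$ is $\delta_j=\widehat\tau_j-\tau_j=\operatorname{avg}_{i,k}F_j(i,k)$, where
$$F_j(i,k)=\lambda_j\{Y_{ij}(\mathbf A^{ik})-Y_{kj}(\mathbf A)\}+(1-\lambda_j)\{Y_{ij}(\mathbf A)-Y_{kj}(\mathbf A^{ik})\}.\tag{2}$$
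Subtracting fixed baseline predictions from the outcomes leaves $\tau$ unchanged, so our results also apply to such residuals.

The ANCOVA I–IV estimators of Chen and Li (2025, Proposition 1) all have the form
$$\widehat\tau_{\rm AN}=\sum_j\varpi_j\big[\{\overline y_j^1-\widetilde{\mathbf X}_j^1\widehat{\boldsymbol\gamma}_{j1}\}-\{\overline y_j^0-\widetilde{\mathbf X}_j^0\widehat{\boldsymbol\gamma}_{j0}\}\big].$$
Here $\overline y_j^z$ and $\widetilde{\mathbf X}_j^z$ are $w_{ij}$-weighted means over arm $z$, with $z=1$ denoting treatment. They average $\overline Y_{ij}$ and the baseline covariates $\widetilde{\mathbf X}_{ij}$, which have fixed dimension and are centered at their weighted period mean.

**Proposition 1.** In a balanced design, suppose that $J\varpi_j$, $\widetilde w_{ij}$, $\overline Y_{ij}$ and $\widetilde{\mathbf X}_{ij}$ are uniformly bounded and that $\max_{j,z}\|\widehat{\boldsymbol\gamma}_{jz}\|=O_p(1)$. Then $\widehat\tau_{\rm AN}-\widehat\tau=O_p(I^{-1/2})$ under any interference.

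### 3.2 Theoretical properties

Define
$$m_j=\min(I_j-I_{j-1},\,I_{j+1}-I_j),\qquad d_j=1+\frac{m_j}{\min(I_j,I-I_j)},\qquad \sigma_j^2=\tfrac12E\{\operatorname{avg}_{i,k}F_j(i,k)^2\}.$$
The factor $d_j$ is at most two, and it is close to one except near the ends of a long rollout. The quantity $\sigma_j^2$ plays the role of an outcome variance. Under Assumption 3, Lemma 1 in Appendix A gives $\sigma_j^2\le d_jB^2$.

**Theorem 1.** Under Assumptions 1 and 2, $E(\widehat\tau-\tau)=0$, and both of the following bounds hold:
$$E(\widehat\tau-\tau)^2\le\sum_j\varpi_j^2E\delta_j^2+\sum_j\varpi_j^2\,\frac{4d_j\sigma_j^2}{m_j},\tag{3}$$
$$E(\widehat\tau-\tau)^2\le\sum_j\varpi_j^2\,d_j\max\Big(1,\frac4{m_j}\Big)\sigma_j^2.\tag{4}$$

The first sum in (3) is exactly the mean squared error of an experiment that draws each $S_j$ afresh. In a balanced design with equal period weights, the second sum is at most $\{1+o(1)\}4B^2/I$ as $J\to\infty$. Whatever error interference causes in a single period, the rollout thus divides its mean square by $J$, at an additive cost of order $1/I$.

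The mechanism is that (2) changes sign when the exchange is carried out. Consequently $\delta_j$ can be large only if it oscillates rapidly as a function of the treated set. A rapidly oscillating function loses its correlation once a few more clusters cross over.

To state optimality, we call a *general design* any rule for choosing sets $S_1,\ldots,S_J$ with $0<|S_j|<I$. The sets need not be nested and may depend on earlier outcomes. The estimand is still (1), with each exchange applied to $S_j$.

**Theorem 2.** Let $\varpi_j=1/J$, and let the $\lambda_j$ be arbitrary.

(a) For balanced stepped wedge designs, with any sequence of step sizes $m$ and $J\to\infty$,
$$\sup_{\mathcal Y_B}E(\widehat\tau-\tau)^2=\{1+o(1)\}\,B^2\max\Big(\frac1J,\frac4I\Big).$$

(b) For every general design and every estimator $\widetilde\tau$,
$$\sup_{\mathcal Y_B}E(\widetilde\tau-\tau)^2\ge\frac{B^2}{(1+\sqrt J)^2}.$$

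(c) If the design has $S_1=\cdots=S_J$, as in a parallel-arm trial with repeated measurements, every estimator has worst-case mean squared error at least $B^2/4$.

By parts (a) and (b), the balanced stepped wedge with the unadjusted estimator is minimax in rate for every $m$. For $m\ge4$ it also attains the minimax constant. Table 1 summarizes the comparison.

**Table 1.** Worst-case mean squared error over $\mathcal Y_1$, to first order as $I,J\to\infty$.

| Design | Estimator | Worst-case mean squared error |
|---|---|---|
| Parallel-arm, $J$ measurements | any | at least $1/4$ |
| Balanced stepped wedge | difference in means | $\max(1/J,\,4/I)$ |
| Half treated, redrawn every period | difference in means | $1/J$ |
| Any general design | any | at least $1/J$ |

**Remark 3.** Without interference, the difference in means in a parallel-arm trial with equal arms has worst-case variance $\{1+o(1)\}4B^2/I$. A stepped wedge with at most four clusters per step has the same first-order guarantee under arbitrary interference.

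### 3.3 Variance estimation

Conventional standard errors fail in this setting. In the population used to prove Theorem 2(b), all clusters in the same arm and period have identical outcomes. With $w_{ij}=1$, the design-based and cluster-robust variance estimates of Chen and Li (2025) are then zero, although the error is of order $J^{-1/2}$.

Valid inference instead treats each period as one observation. Let $c_j^0,c_j^1\in[-B,B]$ be determined by data from before period $j$; the arm means of the previous period are one choice. Define
$$\widehat v_j^0=\operatorname{avg}_{k\notin S_j}(Y_{kj}-c_j^0)^2,\qquad \widehat v_j^1=\operatorname{avg}_{i\in S_j}(Y_{ij}-c_j^1)^2.$$
With $m=\min_jm_j$ and $\epsilon=\min(m,J)^{-1/4}$, set
$$\widehat V=\sum_j\varpi_j^2\{\lambda_j\widehat v_j^0+(1-\lambda_j)\widehat v_j^1\}+\epsilon B^2/J.$$
The last term guards against a vanishing variance. Write $z^*=\Phi^{-1}(1-\alpha/2)$.

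**Theorem 3.** (a) Suppose that Assumptions 1–3 hold, that $J\max_j\varpi_j$ is bounded, and that $m\to\infty$ and $J\to\infty$. Then
$$\liminf\ \inf_{\mathcal Y_B}P\big(|\widehat\tau-\tau|\le z^*\widehat V^{1/2}\big)\ge1-\alpha.$$
Moreover, for the conditional variance $V$ defined in (C.1), $(\widehat\tau-\tau)/V^{1/2}$ converges in distribution to $\mathcal N(0,1)$ whenever $1/(JV)=O_p(1)$.

(b) Let $\varpi_j=1/J$ and $I,J\to\infty$. Under any sequence of general designs, every interval with asymptotic coverage at least $1-\alpha$ uniformly over $\mathcal Y_B$ has worst-case expected length at least $\{2z^*B+o(1)\}/\sqrt J$.

With $\varpi_j=1/J$ and $c_j^0=c_j^1=0$, we have $\widehat V\le(1+\epsilon)B^2/J$. The Wald interval in (a) therefore attains the bound in (b).

The next result covers every step size, including one cluster per step. Take the $c_j^z$ to be constants in $[-B,B]$, and put
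$$\omega_{j0}=\varpi_j\lambda_j\Big(1+\frac1{I_j}\Big),\qquad \omega_{j1}=\varpi_j(1-\lambda_j)\Big(1+\frac1{I-I_j}\Big),$$
$$\widetilde V=8\sum_j(\omega_{j0}^2\widehat v_j^0+\omega_{j1}^2\widehat v_j^1),\qquad \beta=24B\max_{j,z}\omega_{jz}.$$

**Theorem 4.** Suppose that Assumptions 1–3 hold. For any constant $v>0$ and $\ell=\log(2/\alpha)$, with probability at least $1-\alpha$,
$$|\widehat\tau-\tau|\le\sqrt{\frac\ell2}\;\frac{v+\widetilde V}{\sqrt v}+\beta\ell.$$

Here $v$ is a planning value for $\widetilde V$, and coverage does not depend on its accuracy. With equal period weights and $v=B^2/J$, the half-width is $O\{B(\ell/J)^{1/2}+B\ell/J\}$. We have not optimized the constants.

## 4 Extensions

### 4.1 Carryover

Spillovers may take time to develop. We now replace Assumption 2 by no anticipation alone, so that $Y_{ij}$ is any function of $(S_1,\ldots,S_j)$. Let $\theta_l$ be the largest value of $|Y_{ij}(\mathbf a)-Y_{ij}(\mathbf a')|$ over all $i$, all $j$, and all pairs of schedules that share $S_{j-l},\ldots,S_j$. Here $S_h=\emptyset$ for $h\le0$. Thus $\theta_l$ measures how much the order of adoption before period $j-l$ still matters.

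**Theorem 5.** Suppose that Assumptions 1 and 3 hold and that there is no anticipation. For every integer $L\ge0$,
$$\{E(\widehat\tau-\tau)^2\}^{1/2}\le\Big(\sum_j\varpi_j^2\Big)^{1/2}\Big(4B+2B\sqrt L+\sum_{l\ge L}\theta_l\Big).$$
In a balanced design with $\varpi_j=1/J$ and $L<J$, the minimax mean squared error over such populations with $\theta_L=0$ lies between $B^2(L+1)/(128J)$ and $20B^2(L+1)/J$.

Summable $\theta_l$, as under geometric decay, therefore preserve the root-$J$ rate.

**Remark 4.** If every $\lambda_j=1$, only untreated outcomes enter (2), so the upper bounds need conditions on those outcomes only. For the effect on the treated, a treated cluster's outcome may depend arbitrarily on its exposure time and on the entire schedule.

### 4.2 Independent adoption times

The results are not an artifact of defining effects by exchanges. Suppose that the $A_i$ are independent and uniform on $\{1,\ldots,J+1\}$, and put $e_j=j/(J+1)$. One cluster can now be switched alone, which leads to the time average of the assignment-conditional effect of Sävje, Aronow and Hudgens (2021):
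$$\tau_{\rm AC}=\frac1{IJ}\sum_{i,j}\{Y_{ij}(S_j\cup\{i\})-Y_{ij}(S_j\setminus\{i\})\}.$$
The Horvitz–Thompson estimator is
$$\widehat\tau_{\rm HT}=\frac1{IJ}\sum_{i,j}h_{ij}Y_{ij},\qquad h_{ij}=\frac{\mathbb I\{i\in S_j\}-e_j}{e_j(1-e_j)}.$$

**Proposition 2.** In this design, under Assumptions 2 and 3,
$$E(\widehat\tau_{\rm HT}-\tau_{\rm AC})^2\le B^2(4/J+20/I).$$

## 5 Discussion

We have shown that a staggered rollout protects standard estimators against unknown interference in a way that no parallel-arm design can. This gives a statistical reason to choose a stepped wedge, and to use many small steps. In the balanced design, the worst-case error falls as steps are added until about four clusters cross over at a time. Beyond that point, it is constant to first order.

The results have limitations. First, the protection depends on the number of steps. Many existing trials have few steps, and Theorem 2(b) shows that no analysis of such a trial can be precise without assumptions on interference. Second, $\tau$ is a direct effect under the realized rollout, and it does not describe the effect of treating all clusters. Third, our intervals assume no carryover, and we have not studied their small-sample performance numerically. Finally, for $m\le3$ we have determined the minimax rate and the exact first-order risk of $\widehat\tau$, but not whether another estimator has a smaller constant.

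## Appendix A: Proofs of Theorem 1 and Proposition 1

Generate $\mathbf A$ from a uniformly random ordering $\pi$ of the clusters. Let $S_{(t)}$ contain the first $t$ clusters, so that $S_j=S_{(I_j)}$. The sequence $(S_{(t)})$ is a Markov chain in both directions of time. Write $\|\cdot\|$ for the $L^2$ norm, $\Pi_t=E(\cdot\mid S_{(t)})$, and $S^{ik}=(S\setminus\{i\})\cup\{k\}$.

Define
$$\Lambda f(\pi)=\sum_{\{i,k\}}\{f(\pi)-f(\pi^{ik})\},$$
where the sum is over unordered pairs and $\pi^{ik}$ exchanges the positions of $i$ and $k$. This operator is self-adjoint and positive semidefinite. On functions of $S=S_{(t)}$ it acts as
$$\Lambda f(S)=\sum_{i\in S,\,k\notin S}\{f(S)-f(S^{ik})\}.$$
It preserves that subspace and hence commutes with $\Pi_t$. Write $f_\kappa$ for the projection of $f$ on the eigenspace of $\Lambda$ with eigenvalue $\kappa$. If $f$ is a function of $S_{(t)}$, so is $f_\kappa$.

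Add a random cluster to $S$ and then delete a random member. Each $S^{ik}$ is reached with probability $1/\{(t+1)(I-t)\}$, and otherwise the result is $S$. For functions of $S_{(t)}$, this gives $\Pi_t\Pi_{t+1}f=f-\Lambda f/\{(t+1)(I-t)\}$, and therefore
$$\|\Pi_{t+1}f_\kappa\|^2=\Big\{1-\frac{\kappa}{(t+1)(I-t)}\Big\}\|f_\kappa\|^2.\tag{A.1}$$
In particular, $f_\kappa=0$ unless $\kappa\le(t+1)(I-t)$.

**Lemma 1.** Fix a period, suppress its index, and let $t$ and $u$ be the numbers of treated and untreated clusters.

(i) For any constants $c^0,c^1$,
$$\sigma^2\le\lambda(1+1/t)E\widehat v^0+(1-\lambda)(1+1/u)E\widehat v^1.$$

(ii) The component of $\delta$ with $\kappa=0$ vanishes, and
$$\sum_{\kappa>0}\frac{tu}{\kappa}\|\delta_\kappa\|^2\le\sigma^2.$$
Hence $E\delta=0$ and $E\delta^2\le(1+1/t)\sigma^2$.

*Proof.* Given $S$, draw $i\in S$ and $k\notin S$ uniformly.

(i) Conditional on $Q=S\cup\{k\}$, the pair $(i,k)$ is a uniform ordered pair of distinct elements of $Q$. Put $x_l=Y_l(Q\setminus\{l\})$, with mean $\overline x$ over $Q$. Then $Y_i(S^{ik})=x_i$ and $Y_k(S)=x_k$, and
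$$\tfrac12E\{(x_i-x_k)^2\mid Q\}=\frac1t\sum_{l\in Q}(x_l-\overline x)^2\le\frac{t+1}tE\{(x_k-c^0)^2\mid Q\}.$$
Conditioning on $S\setminus\{i\}$ treats the second difference in (2) in the same way. Convexity of the square completes (i).

(ii) The map $(S,i,k)\mapsto(S^{ik},k,i)$ preserves the distribution and changes the sign of $F$. For any function $g$ of $S$, the Cauchy–Schwarz inequality therefore gives
$$E(\delta g)=\tfrac12E[F\{g(S)-g(S^{ik})\}]\le\sigma\{E(g\Lambda g)/(tu)\}^{1/2}.$$
Take $g$ to be the component of $\delta$ with $\kappa=0$, and then take $g=\sum_{\kappa>0}(tu/\kappa)\delta_\kappa$. These choices give the first two claims. The last follows because constants have eigenvalue zero and $\kappa\le(t+1)u$. ∎

**Lemma 2.** Let $r_1,\ldots,r_{J-1}\in[0,1)$, $r_0=r_J=0$ and $r_j^*=\max(r_{j-1},r_j)$. Let $\mathbf C$ be the symmetric matrix with unit diagonal and $C_{jl}=\prod_{h=j}^{l-1}r_h$ for $j<l$. Then, for all $\mathbf x$,
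$$\mathbf x'\mathbf C\mathbf x\le\sum_jx_j^2\,\frac{1+r_j^*}{1-r_j^*}.$$

*Proof.* The matrix $\mathbf C$ is the covariance of a Gaussian Markov chain with unit variances, so
$$\mathbf y'\mathbf C^{-1}\mathbf y=y_1^2+\sum_{h<J}\frac{(y_{h+1}-r_hy_h)^2}{1-r_h^2}.$$
The $h$th summand equals
$$\frac{r_h(y_{h+1}-y_h)^2}{1-r_h^2}+\frac{y_{h+1}^2-r_hy_h^2}{1+r_h}.$$
Dropping the first fraction gives
$$\mathbf y'\mathbf C^{-1}\mathbf y\ge\sum_jy_j^2\Big(\frac1{1+r_{j-1}}-\frac{r_j}{1+r_j}\Big)\ge\sum_jy_j^2\,\frac{1-r_j^*}{1+r_j^*}.$$
Inversion reverses the order of positive definite matrices, which proves the lemma. ∎

*Proof of Theorem 1.* Unbiasedness follows from Lemma 1(ii). By orthogonality of the eigenspaces,
$$E(\widehat\tau-\tau)^2=\sum_{\kappa>0}\Big\|\sum_j\varpi_j\delta_{j\kappa}\Big\|^2.$$
Fix $\kappa>0$, and set
$$\rho_s=\Big[1-\frac{\kappa}{(s+1)(I-s)}\Big]_+^{1/2},\qquad r_h=\prod_{s=I_h}^{I_{h+1}-1}\rho_s\quad(1\le h<J).$$
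The Markov property and repeated use of (A.1) give $|E\delta_{j\kappa}\delta_{l\kappa}|\le C_{jl}\|\delta_{j\kappa}\|\|\delta_{l\kappa}\|$. By Lemma 2,
$$\Big\|\sum_j\varpi_j\delta_{j\kappa}\Big\|^2\le\sum_j\varpi_j^2\|\delta_{j\kappa}\|^2\,\frac{1+r_j^*}{1-r_j^*}.\tag{A.2}$$

Fix $j$ with $\delta_{j\kappa}\ne0$, and write $t=I_j$ and $u=I-t$. For $t-m_j\le s\le t+m_j-1$, we have $(s+1)(I-s)\le d_jtu$. Put $x=\kappa/(d_jtu)\in(0,1]$ and $y=(1-x)^{1/2}$. Then $\rho_s\le y$ on this range, so $r_j^*\le y^{m_j}$.

For every positive integer $n$,
$$\frac{1+y^n}{1-y^n}\le1+\frac4{nx},\qquad x\,\frac{1+y^n}{1-y^n}\le\max\Big(1,\frac4n\Big).\tag{A.3}$$
The first inequality follows from $y^{-n}\ge e^{nx/2}\ge1+nx/2$. For $n=1,2,3,4$, the left side of the second equals
$$(1+y)^2,\qquad 1+y^2,\qquad \frac{(1+y)(1+y^3)}{1+y+y^2},\qquad\frac{1+y^4}{1+y^2}.$$
These are at most $4$, $2$, $4/3$ and $1$; the third bound reduces to $3y^3+3y^4\le1+y+4y^2$. The left side decreases in $n$, which covers $n>4$.

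Insert either inequality of (A.3) in (A.2), with $n=m_j$ and $1/x=d_jtu/\kappa$. Summing over $\kappa$ and applying Lemma 1(ii) gives (3) and (4). ∎

*Proof of Proposition 1.* Let $\langle\cdot\rangle$ denote the unweighted mean over arm $z$ in period $j$. Then
$$\overline y_j^z=\langle Y\rangle+\overline y_j^z(1-\langle\widetilde w\rangle),\qquad \widetilde{\mathbf X}_j^z=\langle\widetilde w\widetilde{\mathbf X}\rangle+\widetilde{\mathbf X}_j^z(1-\langle\widetilde w\rangle).$$
Both $1-\langle\widetilde w\rangle$ and $\langle\widetilde w\widetilde{\mathbf X}\rangle$ are simple random sample means of fixed, bounded, centered quantities. Their expected norms are $O[\{m\min(j,J+1-j)\}^{-1/2}]$. The average of this bound over $j$ is $O(I^{-1/2})$. Since $\overline y_j^z$ and $\widetilde{\mathbf X}_j^z$ are bounded and the coefficients are uniformly $O_p(1)$, the claim follows. ∎

## Appendix B: Proof of Theorem 2

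The lower bounds use random populations built from coins. Given $\mu\in[-1,1]$, the coins are independent signs with mean $\mu$.

**Lemma 3.** Suppose that the data depend on the population only through $N$ distinct coins, each selected before it is seen. Suppose also that, for a constant $h$, $\tau$ is a function of the data plus $Bh$ times an average of unrevealed coins, with weights determined by the data. Then every estimator has mean squared error at least $B^2h^2/(1+\sqrt N)^2$ for some values of the coins.

*Proof.* Give $(1+\mu)/2$ the $\mathrm{Beta}(\sqrt N/2,\sqrt N/2)$ prior of Hodges and Lehmann (1950). The likelihood is that of $N$ tosses times a factor free of $\mu$. Also, $E(\tau\mid\mu,\text{data})$ is a function of the data plus $Bh\mu$. The Bayes risk is therefore at least
$$B^2h^2E\{\operatorname{var}(\mu\mid\text{data})\}=B^2h^2/(1+\sqrt N)^2.$$
The maximum risk is at least the Bayes risk. ∎

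*Parts (b) and (c).* Let $\chi_i(S)=2\,\mathbb I\{i\in S\}-1$. Take one coin $\xi_j(S)$ for each period and each set, and put $Y_{ij}(S)=B\xi_j(S)\chi_i(S)$. Then
$$\tau_j^T=\tau_j^U=B\{\xi_j(S_j)+\operatorname{avg}_{i,k}\xi_j(S_j^{ik})\}.\tag{B.1}$$
Only the coins $\xi_j(S_j)$ are revealed. Lemma 3 with $N=J$ and $h=1$ gives (b). For (c), use the same coin $\xi(S)$ in all periods, so that $N=1$.

*Part (a), upper bound.* In a balanced design, $d_j=1+1/\min(j,J+1-j)$. Hence
$$J^{-1}\sum_jd_j^2\le1+6(1+\log J)/J.$$
Combine this with (4) and $\sigma_j^2\le d_jB^2$.

*Part (a), lower bound.* Part (b) settles the case $m\ge4$. It remains to show, for fixed $m$, that $\liminf I\sup_{\mathcal Y_B}E(\widehat\tau-\tau)^2\ge4B^2$.

Fix an even integer $K$ and form $\lfloor I/K\rfloor$ disjoint groups of $K$ clusters. Assign a sign $\eta_g$ to each group $g$, and define
$$\chi_g=\prod_{l\in g}\chi_l,\qquad \phi=\frac B2\sum_g\eta_g\chi_g,\qquad Y_{ij}(S)=\phi(S\cup\{i\})-\phi(S\setminus\{i\}).$$
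These outcomes are bounded by $B$. Both differences in (2) equal $\phi(S_j)-\phi(S_j^{ik})$. With $N_g=|S_j\cap g|$, it follows that
$$\delta_j=B\sum_g\eta_g\chi_g(S_j)p_{gj},\qquad p_{gj}=\frac{N_g}{I_j}+\frac{K-N_g}{I-I_j}-\frac{2N_g(K-N_g)}{I_j(I-I_j)}.$$
Here $p_{gj}$ is the probability that exactly one of $i$ and $k$ lies in $g$. Averaging over independent fair signs $\eta_g$ removes cross terms between groups. Some choice of signs therefore gives mean squared error at least
$$B^2\lfloor I/K\rfloor\,E\Big\{J^{-1}\sum_j\chi_g(S_j)p_{gj}\Big\}^2.$$

As $J\to\infty$, the rescaled adoption times within a group converge in distribution to independent uniform variables $U_1,\ldots,U_K$. Put $Z_l(s)=\mathbb I\{U_l\le s\}$ and $h_l(s)=\{Z_l(s)-s\}/\{s(1-s)\}$. On a coupling with almost sure convergence, $IJ^{-1}\sum_j\chi_g(S_j)p_{gj}$ converges to
$$W_K=\sum_{l=1}^K\int_0^1h_l(s)\prod_{l'\ne l}\{2Z_{l'}(s)-1\}\,ds.$$
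The endpoints cause no difficulty, because $N_g=0$ near the start of the rollout and $N_g=K$ near its end. By Fatou's lemma, the limit inferior above is at least $B^2EW_K^2/K$.

For $s<s'$, write $c=1-2(s'-s)$. Independence across $l$ gives
$$\frac{EW_K^2}K=2\iint_{s<s'}\Big\{\frac{c^{K-1}}{s'(1-s)}+4(K-1)\frac{s(1-s')}{s'(1-s)}\,c^{K-2}\Big\}\,ds\,ds'.$$
The function $1/\{s'(1-s)\}$ is integrable on this region, so the first term vanishes as $K\to\infty$ by dominated convergence. The second integrand is nonnegative because $K$ is even. Substituting $s'=s+x/K$ and applying Fatou's lemma shows that its contribution has limit inferior at least $8\int_0^\infty e^{-2x}dx=4$. ∎

## Appendix C: Proof of Theorem 3

*Part (a).* All order statements below are uniform over $\mathcal Y_B$.

*Step 1: conditionally independent experiments.* Let $q=\lfloor m/2\rfloor$ and $S_j^\pm=S_{(I_j\pm q)}$. Let $\mathcal G$ be generated by all the sets $S_j^\pm$. Put $U_j^1=S_j\setminus S_j^-$ and $U_j^0=S_j^+\setminus S_j$.

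The windows $S_j^+\setminus S_j^-$ are disjoint. Given $\mathcal G$, the sets $U_j^1$ are therefore independent, and each is a uniformly random half of its window. Define
$$\delta_j^*=\operatorname{avg}_{i\in U_j^1,\,k\in U_j^0}F_j(i,k),\qquad W=\sum_j\varpi_j\delta_j^*,\qquad V=\operatorname{var}(W\mid\mathcal G).\tag{C.1}$$
Given $\mathcal G$, $\delta_j^*$ is the error of a one-period experiment on $2q$ clusters with potential outcomes $U\mapsto Y_{ij}(S_j^-\cup U)$. By Lemma 1, it has conditional mean zero. The $\delta_j^*$ are also conditionally independent and bounded by $2B$.

For independent centered summands bounded by $b$ with total variance $V$, the Berry–Esseen theorem bounds the Kolmogorov distance to normality by a universal multiple of $b/V^{1/2}$. Hence, for a constant $C$,
$$\sup_x|P(W\le xV^{1/2}\mid\mathcal G)-\Phi(x)|\le C/(JV^{1/2}).\tag{C.2}$$

*Step 2: the remainder.* Let $\zeta_j=\delta_j-\delta_j^*$ and $R=\sum_j\varpi_j\zeta_j$, so that $\widehat\tau-\tau=W+R$.

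Given $S_j$, the sets $U_j^1$ and $U_j^0$ are independent simple random samples of size $q$ from the two arms. Thus $E(\delta_j^*\mid S_j)=\delta_j$. Conditioning on one sample at a time gives $E\zeta_j^2\le8B^2/q$.

For $j\ne l$, conditional independence gives
$$E\zeta_j\zeta_l=E\{E(\delta_j\mid\mathcal G)E(\delta_l\mid\mathcal G)\}=E\delta_j\delta_l.$$
The weighted sum of these cross terms is at most the second sum in (3). Therefore
$$ER^2=O\{1/(Jm)\}.\tag{C.3}$$
Together, (C.2) and (C.3) prove the central limit theorem.

*Step 3: the variance estimator.* Let $\widehat v_j=\lambda_j\widehat v_j^0+(1-\lambda_j)\widehat v_j^1$. Define $\widehat v_j^*$ in the same way, with the averages restricted to $U_j^0$ and $U_j^1$. Let $\mathcal H_j$ be generated by $\mathcal G$ and $S_1,\ldots,S_j$.

Given $\mathcal H_{j-1}$, the $c_j^z$ are constants, and $S_j$ has the same distribution as it has given $\mathcal G$. Both parts of Lemma 1, applied within the window, yield
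$$E(\delta_j^{*2}\mid\mathcal G)\le(1+1/q)^2E(\widehat v_j^*\mid\mathcal H_{j-1}).$$
The variables $\widehat v_j^*-E(\widehat v_j^*\mid\mathcal H_{j-1})$ are bounded martingale differences. Also, $E|\widehat v_j^*-\widehat v_j|=O(q^{-1/2})$. Indeed, expanding the squares writes this difference as a combination, with bounded coefficients, of the sampling errors of the means of $Y_{ij}$ and $Y_{ij}^2$. Consequently,
$$JV\le J\sum_j\varpi_j^2\widehat v_j+O_p(J^{-1/2}+m^{-1/2}).$$

*Step 4: coverage.* Since $J^{-1/2}+m^{-1/2}=o(\epsilon)$, we have $J\widehat V\ge JV+\epsilon B^2/2$ with probability tending to one. In addition, $JV$ is bounded, and $J^{1/2}R=o_p(\epsilon)$ by (C.3). The noncoverage probability is thus at most
$$P\big[|W|>z^*\{V+\epsilon B^2/(4J)\}^{1/2}\big]+o(1).$$
Condition on $\mathcal G$. If $V\le\alpha z^{*2}\epsilon B^2/(4J)$, Chebyshev's inequality bounds the conditional probability by $\alpha$. Otherwise, (C.2) bounds it by $\alpha+O\{(J\epsilon)^{-1/2}\}=\alpha+o(1)$.

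*Part (b).* Use the population in (B.1), with $\mu$ uniform on $[-b,b]$ for a small $b>0$. Let $\overline\xi$ be the mean of the $J$ revealed coins. Each period's average in (B.1) contains at least $I-1$ unrevealed coins. Hence $\tau/B-\overline\xi-\mu$ has mean square at most $1/\{J(I-1)\}$.

Take any interval as in the statement. Divide it by $B$, subtract $\overline\xi$, and widen each end by $J^{-1/2}I^{-1/4}$. The resulting interval $\mathcal C$ covers $\mu$ with probability at least $1-\alpha-o(1)$.

By the Bernstein–von Mises theorem for coin tossing (van der Vaart, 1998, Theorem 10.1), the total variation distance between the posterior of $\mu$ and $\mathcal N\{\overline\xi,(1-\overline\xi{}^2)/J\}$ tends to zero in probability. Moreover, $\overline\xi{}^2\le2b^2$ with probability tending to one. Therefore
$$1-\alpha\le E\Big[2\Phi\Big\{\frac{\sqrt J\,|\mathcal C|}{2(1-2b^2)^{1/2}}\Big\}-1\Big]+o(1).$$
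Since $\Phi$ is concave on $[0,\infty)$, Jensen's inequality gives $\liminf\sqrt J\,E|\mathcal C|\ge2z^*(1-2b^2)^{1/2}$. Letting $b\to0$ completes the proof. ∎

## Appendix D: Proof of Theorem 4

Fix $j$ and write $t=I_j$. Let $k$ be the next cluster in the ordering, so that $Q_j=S_{(t+1)}=S_j\cup\{k\}$. Put
$$x=Y_{kj}(S_j)-c_j^0,\qquad D=x-E(x\mid Q_j).$$
Then $|x|\le2B$ and $|D|\le2B$. Given $Q_j$, the cluster $k$ is uniform on $Q_j$, so
$$E(x\mid Q_j)=\frac1{t+1}\Big\{Y_{kj}(S_j)+\sum_{i\in S_j}Y_{ij}(S_j^{ik})\Big\}-c_j^0.$$
Averaging over $k\notin S_j$ gives
$$E(D\mid S_j)=-\frac t{t+1}(\widehat\tau_j-\tau_j^T).\tag{D.1}$$

For $|s|<2/\beta$, define
$$\nu=-2s\omega_{j0},\qquad y=2B|\nu|<\tfrac13,\qquad \psi=\frac{\nu^2}{1-3y},\qquad G_j=1-\nu D+\psi x^2.$$
We have $1-y\le G_j\le1+y+y^2/(1-3y)$, and
$$\frac1{G_j}=1+\nu D+\frac{\nu^2D^2-\psi x^2(1+\nu D)}{G_j}.$$
Since $E(D\mid Q_j)=0$ and $E(D^2\mid Q_j)\le E(x^2\mid Q_j)$,
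$$E(G_j^{-1}\mid Q_j)\le1+\nu^2E(x^2\mid Q_j)\Big(\frac1{1-y}-\frac{1-y}{1-2y-2y^2}\Big)\le1.$$

Each $G_j$ depends on one transition of the chain, and different periods use different transitions. Conditioning successively backward in time gives $E\prod_jG_j^{-1}\le1$. Conditioning forward in time gives $E\prod_j\{G_j/E(G_j\mid S_j)\}=1$. By the Cauchy–Schwarz inequality,
$$E\prod_j\{E(G_j\mid S_j)\}^{-1/2}\le1.$$

By (D.1),
$$E(G_j\mid S_j)=1-2s\varpi_j\lambda_j(\widehat\tau_j-\tau_j^T)+\psi\widehat v_j^0.$$
Using $1+a\le e^a$, we obtain
$$E\exp\Big\{s\sum_j\varpi_j\lambda_j(\widehat\tau_j-\tau_j^T)-\frac{2s^2\sum_j\omega_{j0}^2\widehat v_j^0}{1-\beta|s|/2}\Big\}\le1.$$

Now reverse the ordering and interchange the arms. Because $s$ may have either sign, the same inequality holds for $\sum_j\varpi_j(1-\lambda_j)(\widehat\tau_j-\tau_j^U)$, with $\omega_{j1}$ and $\widehat v_j^1$. Apply both inequalities at $2s$ and use Cauchy–Schwarz again. For $|s|<1/\beta$, this gives
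$$E\exp\Big\{s(\widehat\tau-\tau)-\frac{s^2\widetilde V}{2(1-\beta|s|)}\Big\}\le1.$$
Markov's inequality at $s=\pm[\beta+\{v/(2\ell)\}^{1/2}]^{-1}$ and a union bound complete the proof. ∎

## Appendix E: Proofs of Theorem 5 and Proposition 2

*Proof of Theorem 5.* We use a projection argument in the manner of Hannan (1973). Let $\mathcal T_h=\sigma(S_h,\ldots,S_J)$. The error $\delta_j$ is a function of $S_1,\ldots,S_j$, so the Markov property gives
$$\delta_j^{(l)}:=E(\delta_j\mid S_{j-l},\ldots,S_j)=E(\delta_j\mid\mathcal T_{j-l}).$$
Decompose the error as the finite sum
$$\delta_j=\delta_j^{(0)}+(\delta_j^{(L)}-\delta_j^{(0)})+\sum_{l\ge L}(\delta_j^{(l+1)}-\delta_j^{(l)}).$$
Write $\|\varpi\|=(\sum_j\varpi_j^2)^{1/2}$. We bound the contribution of each part to $\|\widehat\tau-\tau\|$.

For the first part, an exchange maps the uniform distribution on $\{S_j=S\}$ to that on $\{S_j=S^{ik}\}$. Hence $\delta_j^{(0)}$ is the period-$j$ error for the population $Y_{ij}^\circ(S)=E(Y_{ij}\mid S_j=S)$, which belongs to $\mathcal Y_B$. By (4), this part contributes at most $4B\|\varpi\|$.

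The second part is $\mathcal T_{j-L}$-measurable, has mean zero given $\mathcal T_j$, and has norm at most $2B$. Such terms are orthogonal when their indices differ by at least $L$. Splitting the periods into residue classes modulo $L$ bounds their contribution by $2B\sqrt L\,\|\varpi\|$.

In the third part, for fixed $l$, the terms are reverse martingale differences in $j$. Given $S_{j-l},\ldots,S_j$, formula (2) confines $\delta_j$ to an interval of length $2\theta_l$. Therefore
$$\|\delta_j^{(l+1)}-\delta_j^{(l)}\|\le\|\delta_j-\delta_j^{(l)}\|\le\theta_l,$$
and these terms contribute at most $\theta_l\|\varpi\|$.

The triangle inequality proves the first assertion. The minimax upper bound follows from $(4+2\sqrt L)^2\le20(L+1)$.

For the lower bound, split the periods $j\ge J/2$ into $N\le2J/(L+1)$ consecutive blocks of length at most $L+1$. Let $s=s(j)$ be the first period of the block containing $j$. Put $Y_{ij}=B\xi_s(S_s)\chi_i(S_j)$ for $j\ge J/2$, and $Y_{ij}=0$ otherwise. Then $\theta_L=0$, and the data reveal $N$ coins.

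An exchange in period $j$ changes $S_s$ exactly when $i\in S_s$. This happens for a fraction $s/j\ge1/2$ of the pairs. The analogue of (B.1) thus puts total weight $h\ge1/4$ on unrevealed coins. Lemma 3 gives the bound $B^2/(64N)\ge B^2(L+1)/(128J)$. ∎

*Proof of Proposition 2.* Put
$$M_{ij}=(1-e_j)Y_{ij}(S_j\cup\{i\})+e_jY_{ij}(S_j\setminus\{i\}).$$
This quantity is bounded by $B$ and does not depend on $A_i$. Checking the two values of $\mathbb I\{i\in S_j\}$ shows that the error in period $j$ is $\delta_j=I^{-1}\sum_ih_{ij}M_{ij}$.

Expand $\delta_j$ and $M_{ij}$ in the orthonormal basis
$$\varphi_{Tj}=\prod_{i\in T}\{e_j(1-e_j)\}^{1/2}h_{ij},\qquad T\subseteq\{1,\ldots,I\},$$
with coefficients $\delta_j[T]$ and $M_{ij}[T]$. Then $\delta_j[\emptyset]=0$, and
$$\delta_j[T]=\frac{\sum_{i\in T}M_{ij}[T\setminus\{i\}]}{I\{e_j(1-e_j)\}^{1/2}}.$$
The Cauchy–Schwarz and Parseval relations give
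$$\sum_{T\ne\emptyset}\frac{\delta_j[T]^2}{|T|}\le\frac{B^2}{Ie_j(1-e_j)}.$$

For $j<l$,
$$E\varphi_{Tj}\varphi_{T'l}=\mathbb I\{T=T'\}\prod_{h=j}^{l-1}\rho_h^{|T|},\qquad \rho_h^2=1-\frac1{(J+1)e_{h+1}(1-e_h)}.$$
For $h\in\{j-1,j\}$, we have $e_{h+1}(1-e_h)\le2e_j(1-e_j)$. Apply Lemma 2 for each $T$, and use the first inequality of (A.3) with $n=|T|$ and $1/x=2(J+1)e_j(1-e_j)\ge1$. This yields
$$E(\widehat\tau_{\rm HT}-\tau_{\rm AC})^2\le J^{-2}\sum_j\{E\delta_j^2+8(J+1)B^2/I\}.$$
Finally, $|\delta_j|\le BI^{-1}\sum_i|h_{ij}|$, where the $h_{ij}$ are independent across $i$, $E|h_{ij}|=2$ and $Eh_{ij}^2\le2(J+1)$. Hence $E\delta_j^2\le B^2\{4+2(J+1)/I\}$, and the result follows. ∎

## References

Aden-Ali, I., Cherapanamjeri, Y., Shetty, A., and Zhivotovskiy, N. (2023). Optimal PAC bounds without uniform convergence. arXiv:2304.09167.

Athey, S., and Imbens, G. W. (2022). Design-based analysis in difference-in-differences settings with staggered adoption. *Journal of Econometrics*, 226, 62–79.

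Basse, G. W., and Airoldi, E. M. (2018). Limitations of design-based causal inference and A/B testing under arbitrary and network interference. *Sociological Methodology*, 48, 136–151.

Boyarsky, A., Namkoong, H., and Pouget-Abadie, J. (2023). Modeling interference using experiment roll-out. arXiv:2305.10728.

Chen, X., and Li, F. (2025). Model-assisted analysis of covariance estimators for stepped wedge cluster randomized experiments. *Scandinavian Journal of Statistics*. arXiv:2306.11267.

Choi, D. (2021). New estimands for experiments with strong interference. arXiv:2107.00248.

Cortez, M., Eichhorn, M., and Yu, C. L. (2022). Staggered rollout designs enable causal inference under interference without network knowledge. *Advances in Neural Information Processing Systems*, 35.

Delsarte, P. (1973). An algebraic approach to the association schemes of coding theory. *Philips Research Reports Supplements*, 10.

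Han, K., Bojinov, I., and Basse, G. (2021). Population interference in panel experiments. arXiv:2103.00553.

Hannan, E. J. (1973). Central limit theorems for time series regression. *Zeitschrift für Wahrscheinlichkeitstheorie und verwandte Gebiete*, 26, 157–170.

Hodges, J. L., and Lehmann, E. L. (1950). Some problems in minimax point estimation. *Annals of Mathematical Statistics*, 21, 182–197.

Hudgens, M. G., and Halloran, M. E. (2008). Toward causal inference with interference. *Journal of the American Statistical Association*, 103, 832–842.

Hussey, M. A., and Hughes, J. P. (2007). Design and analysis of stepped wedge cluster randomized trials. *Contemporary Clinical Trials*, 28, 182–191.

Kandiros, V., Harshaw, C., and Sävje, F. (2026). A design-based minimax theory for network experiments. arXiv:2608.04909.

Kipnis, C., and Varadhan, S. R. S. (1986). Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. *Communications in Mathematical Physics*, 104, 1–19.

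Loomba, S., and Eckles, D. (2026). Off-policy causal estimation in networks. arXiv:2609.02756.

Lyons, T. J., and Zheng, W. (1988). A crossing estimate for the canonical process on a Dirichlet space and a tightness result. *Astérisque*, 157–158, 249–271.

Peligrad, M. (2020). On the CLT for additive functionals of Markov chains. *Electronic Communications in Probability*, 25, no. 40.

Rosenbaum, P. R. (2007). Interference between units in randomized experiments. *Journal of the American Statistical Association*, 102, 191–200.

Sävje, F., Aronow, P. M., and Hudgens, M. G. (2021). Average treatment effects in the presence of unknown interference. *Annals of Statistics*, 49, 673–701.

Su, F., and Ding, P. (2021). Model-assisted analyses of cluster-randomized experiments. *Journal of the Royal Statistical Society, Series B*, 83, 994–1015.

van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.
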